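\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ma}{\mu_{\mathrm{Ma}}}
\newcommand{\CZ}{\mu_{\mathrm{CZ}}}
\newcommand{\Rab}{\mu_{\mathrm{Rab}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Free time index computations without orbit cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

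\begin{abstract}
Merry and Paternain compared the Morse indices of the free time and fixed time action functionals at a periodic orbit lying on a non-degenerate orbit cylinder. We determine the relation between the indices, and between the nullities, at every critical point and for general boundary conditions. The derivative of the period is replaced by the slope of a line which is defined for every orbit. We deduce a Morse index theorem for the free time functional and an index formula for the Rabinowitz Floer operator, with no hypothesis on the orbits. Finally, in every dimension $n\geq4$ we construct a magnetic energy level above the Ma\~n\'e critical value on which no choice of Hamiltonian removes the jump between the two indices.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, not necessarily orientable, and let $\sigma$ be a closed $2$-form on $M$. We equip $\pi:T^*M\to M$ with the \textbf{twisted symplectic form}
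\[
\omega:=dp\wedge dq+\pi^*\sigma .
\]
Let $H:T^*M\to\R$ be a \textbf{Tonelli Hamiltonian}, that is, a smooth function which on each fibre is superlinear with positive definite Hessian. Define $X_H$ by $\omega(\cdot,X_H)=dH$ and write $\phi_t$ for its flow. Let $L$ be the dual Lagrangian and $\mathfrak L:TM\to T^*M$ the Legendre transform. We fix a regular value $k$ of $H$ and set $\Sigma:=H^{-1}(k)$.

An \textbf{orbit cylinder} through a closed orbit $y:\R/T\Z\to\Sigma$ is a smooth family of closed orbits $y_{k+s}$, of energy $k+s$ and period $T(k+s)$, with $y_k=y$. Assuming that a cylinder exists and that $T'(k)\neq0$, Merry and Paternain \cite{MP} solved two index problems in terms of the correction term $\sign(-T'(k))$. We solve both problems for arbitrary orbits. We then ask whether the correction term can be avoided by changing the Hamiltonian.

\subsection{The two Morse indices}

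The \textbf{free time action functional} is defined on pairs consisting of a loop $q:\R/\Z\to M$ and a number $T>0$ by
\[
\mathcal S_k(q,T):=T\int_0^1\bigl(L(q,\dot q/T)+k\bigr)\,dt+\mathcal F(q).
\]
Here $\mathcal F$ is a local primitive of the closed $1$-form $\zeta\mapsto\int_0^1\sigma(\zeta,\dot q)\,dt$ on the loop space. The critical points $(q,T)$ correspond to the closed orbits $y$ in $\Sigma$, through $\pi(y(t))=q(t/T)$. The second variation at a critical point extends to a bounded form on variations of class $W^{1,2}$, with finite index $i(q,T)$ and finite nullity $\nu(q,T)$. We write $i_T(q)$ and $\nu_T(q)$ for the index and nullity of the \textbf{fixed time action functional} $\mathcal S_k^T:=\mathcal S_k(\cdot,T)$.

\begin{defn}\label{def:slope}
For a closed orbit $y$ of period $T$, let $R(y)$ be the set of pairs $(e,b)\in\R^2$ for which there is $\xi\in T_{y(0)}T^*M$ with
\begin{equation}\label{eq:R}
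dH(\xi)=e,\qquad d\phi_T(\xi)+bX_H=\xi .
\end{equation}
This set is always a line through the origin (Lemma \ref{lem:line}). Let $\tau(y)=b/e\in\R\cup\{\infty\}$ be its \textbf{slope}. The \textbf{correction term} is
\[
\chi(y):=\begin{cases}\sign(-\tau(y))&\text{if }\tau(y)\notin\{0,\infty\},\\ 0&\text{if }\tau(y)\in\{0,\infty\}.\end{cases}
\]
\end{defn}

If $y$ lies on an orbit cylinder, then differentiating $\phi_{T(k+s)}(y_{k+s}(0))=y_{k+s}(0)$ gives $\tau(y)=T'(k)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(q,T)$ be any critical point of $\mathcal S_k$, and let $y$ be the corresponding orbit. Then
\[
i(q,T)+\tfrac12\nu(q,T)=i_T(q)+\tfrac12\nu_T(q)+\tfrac12-\tfrac12\chi(y).
\]
More precisely, the indices and nullities differ as follows:
\[
\begin{array}{c|cccc}
&\tau(y)<0&\tau(y)=0&0<\tau(y)<\infty&\tau(y)=\infty\\ \hline
i(q,T)-i_T(q)&0&1&1&0\\
\nu(q,T)-\nu_T(q)&0&-1&0&1
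\end{array}
\]
\end{thm}

For orbit cylinders with $T'(k)\ne0$ the index formula is \cite[Theorem 1.3]{MP}. Abbondandolo, Macarini and Paternain \cite{AMP} treated transversally non-degenerate orbits with $T'(k)=0$. Portaluri, Wu and Yang \cite{PWY} treated arbitrary orbit cylinders, and also certain non-convex Lagrangians. Asselle and Mazzucchelli \cite[Section 3]{AM} compared the two Hessians at degenerate orbits in order to study iterates. Our proof builds on the orthogonal splitting used in \cite[Section 2.1]{MP}.

\begin{rem}
Orbits without cylinders occur with both infinite and finite slope. Suppose that near the $1$-periodic orbit $q_1=t$, $p_1=1$, $q_2=p_2=0$ we have $\sigma=0$ and
\[
H=\tfrac12(p_1^2+p_2^2)+q_2^3+q_2(p_1-1)^j .
\]
For $j=1$ this is a birth-death bifurcation, and $\xi=\partial_{q_2}$ gives $\tau=\infty$. For $j=2$ the vector $\xi=\partial_{p_1}$ gives $\tau=-1$. In that case there is no other closed orbit nearby, because $\dot p_2=-3q_2^2-(p_1-1)^2$.
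\end{rem}

\subsection{The transverse index and the Rabinowitz Floer operator}

Let $V:=\ker d\pi$ and $\mathcal Q:=T\Sigma/\R X_H$. For a closed orbit $y$, let $P$ be the map induced by $d\phi_T$ on $\mathcal Q_{y(0)}$, and put $\nu^\perp(y):=\dim\ker(P-\Id)$.

A \textbf{turning time} of $y$ is a time at which the velocity of $\pi\circ y$ vanishes. Let $r(y)$ be the number of turning times in $\R/T\Z$. At all other times $V\cap T\Sigma$ projects isomorphically onto a Lagrangian subspace of $\mathcal Q$. We will see that $r(y)$ is finite and that these subspaces extend to a smooth subbundle $\mathcal V\subset y^*\mathcal Q$.

Let $\CZ(y)$ be the Conley-Zehnder index of the linearized flow, framed by $V$. Let $\mu^\perp(y)$ be the index of the induced flow on $\mathcal Q$, framed by $\mathcal V$. Both are taken in the sense of Robbin and Salamon; see Section \ref{sec:maslov}. As in \cite{MP} we set
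\[
\Rab(y):=\CZ(y)-\tfrac12\chi(y).
\]

\begin{thm}\label{thm:morse}
Every critical point $(q,T)$ of $\mathcal S_k$ satisfies
\[
i(q,T)+\tfrac12\nu^\perp(y)=\Rab(y)=\mu^\perp(y)+r(y).
\]
In particular $i(q,T)$ and $\Rab(y)$ do not depend on the Tonelli Hamiltonian defining $\Sigma$.
\end{thm}

It is classical that turning points contribute to indices; see for instance \cite{CRL,Mon}.

\begin{cor}\label{cor}
Let $(q,T)$ be any critical point of $\mathcal S_k$.
\begin{enumerate}
\item We have $i(q,T)\geq r(y)$. In particular every periodic brake orbit has $i(q,T)\geq2$.
\item Let $w=0$ if $q^*TM$ is orientable, and $w=1$ otherwise. If $i(q,T)+n+w$ is even, then $y$ is linearly unstable, that is, the powers of $P$ are unbounded.
\end{enumerate}
\end{cor}

The bound for brake orbits was obtained in \cite[Theorem 1]{AHPW} for natural Lagrangians, assuming an orbit cylinder with $T'(k)\ge0$. Part (2) is a criterion of Poincar\'e type (cf. \cite{BT}). It was proved in \cite{PWY} for orbits lying on a cylinder.

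\begin{rem}
The term $r(y)$ is missing from the last formula of \cite[Section 2.5]{MP}. The argument there moves $y$ off the turning points. This can change the framing, since $\mathcal V$ is continuous along orbits but not on all of $\Sigma$. For example, let $H=\frac12|p|^2+\sum\cos q_j$ on a torus. Let $y$ be a simple libration of the first pendulum, with the others at rest at $q_j=0$. Then $\mu^\perp(y)=\nu^\perp(y)=0$, while $i(q,T)=r(y)=2$. This example also shows that Corollary \ref{cor}(1) is sharp.
\end{rem}

Next consider the \textbf{Rabinowitz action functional}
\[
\mathcal A_k(x,\eta):=\int x^*(p\,dq)+\mathcal F(\pi\circ x)-\eta\int_0^1(H(x)-k)\,dt .
\]
Its critical points $v=(x,\eta)$ are the loops $x:\R/\Z\to\Sigma$ with $\dot x=\eta X_H(x)$. For any $\eta\in\R$ we define $\chi(v)$, $\CZ(v)$, $\Rab(v)$ and $\nu^\perp(v)$ as above, using the path $d\phi_{t\eta}$, $t\in[0,1]$. Put $\nu(v):=\nu^\perp(v)+1$. Thus $\Rab(v)=0$ and $\nu(v)=2n-1$ when $\eta=0$.

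Fix an almost complex structure $J$ such that $\omega(J\cdot,\cdot)$ is a metric, and let $\nabla\mathcal A_k$ be the resulting $L^2$-gradient. Let $u$ solve $\partial_su+\nabla\mathcal A_k(u)=0$, with $u(s)\to v_\pm$ in $C^\infty$ as $s\to\pm\infty$. Let $D_u$ be the linearized operator. We regard it as a map from $W^{1,2}$ to $L^2$, where both spaces are weighted so as to impose decay like $e^{-\delta|s|}$.

\begin{thm}\label{thm:rab}
For arbitrary critical points $v_\pm$ and all small $\delta>0$, the operator $D_u$ is Fredholm and
\[
\ind D_u=\Rab(v_-)-\Rab(v_+)-\tfrac12\bigl(\nu(v_-)+\nu(v_+)\bigr).
\]
\end{thm}

This number is the virtual dimension of the space of flow lines converging exponentially to $v_\pm$. Recall that an orbit is \textbf{strongly non-degenerate} if $\dim\ker(d\phi_T-\Id)=1$, or equivalently if $\nu^\perp=0$ and $\tau\ne0$. For such ends we recover \cite[Theorem 1.10]{MP}. Cieliebak and Frauenfelder \cite{CF} treated Morse-Bott hypersurfaces of contact type. Bourgeois and Oancea \cite{BO} expressed the index through paths in $\mathrm{Sp}(2n+2)$ and evaluated it in the contact setting.

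\subsection{The correction term and Ma\~n\'e's critical values}

The \textbf{Ma\~n\'e critical value} is
\[
c:=\inf_\vartheta\ \sup_{q\in\widetilde M}\widetilde H(q,-\vartheta_q),
\]
where $\vartheta$ runs over the primitives of the lift of $\sigma$ to the universal cover $\widetilde M$. Using primitives on $M$ instead gives a value $c_0\geq c$. The level $\Sigma$ is virtually contact for $k>c$ and of contact type for $k>c_0$; see \cite{CFP}. In the second case it is \textbf{stable}, meaning that it carries a $1$-form $\lambda$ with $\lambda(X_H)>0$ and $d\lambda(X_H,\cdot)=0$.

Call $F$ a \textbf{defining Hamiltonian} if $\Sigma$ is a regular level of $F$ on which $X_F$ is a positive multiple of $X_H$. The correction term depends on $F$. In \cite[Section 3]{MP} there is an orbit with $\chi=-1$ and $k>c$. That example has $k>c_0$, so its jump disappears for a better choice of $F$. We show that the weaker condition $k>c$ does not guarantee such a choice.

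\begin{thm}\label{thm:remove}\leavevmode
\begin{enumerate}
\item If $\Sigma$ is stable, then it has a Tonelli defining Hamiltonian for which every closed orbit in $\Sigma$ has $\chi=1$, and hence $i(q,T)=i_T(q)$.
\item For every $n\geq4$ there are a closed Riemannian $n$-manifold and an exact form $\sigma$ such that, for $H=\frac12|p|^2$ and $k=\frac12$, we have $k>c$ and the following holds. \textbf{Every} defining Hamiltonian of $\Sigma$ has infinitely many geometrically distinct strongly non-degenerate orbits in $\Sigma$ with $\chi=-1$, and infinitely many with $\chi=1$.
\end{enumerate}
\end{thm}

Part (1) is a modest extension of the known case $k>c_0$, which is discussed in \cite[Section 1.3]{MP}. Part (2) is proved in Section \ref{sec:example}. We do not know whether it holds for $n=2$ or $n=3$.

\subsection{Other boundary conditions}\label{sec:bc}

Let $N\subset M\times M$ be a submanifold on which the two pullbacks of $\sigma$ agree. The diagonal gives the periodic problem. Consider $\mathcal S_k$ on paths with $(q(0),q(1))\in N$. Its critical points correspond to the orbits $y:[0,T]\to\Sigma$ whose endpoints lie in
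\[
\mathcal N:=\bigl\{(x_0,x_1):(\pi x_0,\pi x_1)\in N,\ x_0(\zeta_0)=x_1(\zeta_1)\text{ for all }(\zeta_0,\zeta_1)\text{ tangent to }N\bigr\}.
\]
This submanifold is Lagrangian for $(-\omega)\oplus\omega$. Let $\Lambda$ be its tangent space at $(y(0),y(T))$, and replace \eqref{eq:R} by
\begin{equation}\label{eq:RN}
dH(\xi)=e,\qquad\bigl(\xi,\ d\phi_T(\xi)+bX_H(y(T))\bigr)\in\Lambda .
\end{equation}
Then Theorem \ref{thm:main} holds unchanged, and we prove it in this generality. It also holds at critical values $k$. Indeed, at a rest point $R(y)=\{0\}\times\R$, and the same proof applies.

\section{Proofs}

\subsection{The proof of Theorem \ref{thm:main}}

In $T_{y(0)}T^*M\oplus T_{y(T)}T^*M$, with the form $(-\omega)\oplus\omega$, consider the subspace
\[
K:=\bigl\{(\xi,\ d\phi_T(\xi)+bX_H):\xi\in T_{y(0)}T^*M,\ b\in\R\bigr\}.
\]

\begin{lem}\label{lem:line}
The subspace $K$ is coisotropic, and $(\xi,b)\mapsto(dH(\xi),b)$ identifies $K/K^\omega$ with $(\R^2,de\wedge db)$. The reduction of $\Lambda$ is $R(y)$, which is therefore a line.
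\end{lem}

\begin{proof}
The flow preserves $\omega$ and $dH=\omega(\cdot,X_H)$. Hence the symplectic product of the vectors of $K$ given by $(\xi,b)$ and $(\xi',b')$ is $dH(\xi)b'-dH(\xi')b$. This form has rank two, and $\dim K=2n+1$. Its kernel thus has dimension $2n-1=\dim K^\omega$, so $K^\omega\subset K$. By definition $R(y)$ is the image of $\Lambda\cap K$, and the reduction of a Lagrangian subspace is Lagrangian.
\end{proof}

Let $E$ be the space of $W^{1,2}$ vector fields $\zeta$ along $q$ with $(\zeta(0),\zeta(1))\in TN$. Let $B$ be the second variation of $\mathcal S_k$ on $E\oplus\R$, so that $B|_E$ is the second variation of $\mathcal S_k^T$. Put $\beta(\zeta,b):=b$.

\begin{lem}\label{lem:jacobi}
For each $e\in\R$, the solutions $w=(\zeta,b)$ of $B(w,\cdot)=-e\beta$ are in bijection with the solutions $(\xi,b)$ of \eqref{eq:RN}. The correspondence is linear and preserves $b$.
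\end{lem}

\begin{proof}
For any smooth pair $(q,T)$ put $x:=\mathfrak L(q,\dot q/T)$. The vector $\dot x-TX_H(x)$ is vertical, so we may regard it as a covector on $M$. Integration by parts gives
\[
d\mathcal S_k(\zeta',b')=-\int_0^1\langle\dot x-TX_H(x),\zeta'\rangle\,dt+\bigl[\langle x,\zeta'\rangle\bigr]_0^1+b'\int_0^1(k-H(x))\,dt .
\]
At a critical point each of the three terms vanishes for all $(\zeta',b')$, so $B$ is obtained by linearizing their coefficients.

Let $w=(\zeta,b)$ be smooth, and let $\xi(t)$ be the variation of $x$ which it induces. Then $B(w,\cdot)=-e\beta$ holds if and only if:
\begin{itemize}
\item $(\xi(\cdot),b)$ solves the linearization of $\dot x=TX_H(x)$;
\item $(\xi(0),\xi(1))\in\Lambda$;
\item $\int_0^1dH(\xi(t))\,dt=e$.
\end{itemize}
The first condition says that $\xi(t)=d\phi_{tT}(\xi(0))+tbX_H(x(t))$. Then $dH(\xi(t))$ is constant, and the other two conditions become \eqref{eq:RN} for $\xi(0)$.

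Conversely, every solution $(\xi(\cdot),b)$ of the linearized equation is induced by $(d\pi(\xi),b)$. This is because the projection to $M$ of $\dot x=TX_H(x)$ is equivalent to $x=\mathfrak L(q,\dot q/T)$. Finally, every $W^{1,2}$ solution $w$ is smooth, since the fibre Hessian of $L$ is invertible.
\end{proof}

We can now prove the theorem. Choose a non-zero $(e,b)\in R(y)$. Lemma \ref{lem:jacobi} provides $w$ with
\[
\beta(w)=b,\qquad B(w,\cdot)=-e\beta .
\]

Suppose that $b\neq0$. Then $\R w$ is a $B$-orthogonal complement of $E$, and $B(w,w)=-eb$. This number is positive if $\tau<0$, negative if $0<\tau<\infty$, and zero if $\tau=\infty$. This gives three columns of the table.

Suppose that $b=0$, so that $e\ne0$ and $\tau=0$. Then $w\in E$, and $E$ is exactly the $B$-orthogonal of $w$. On the plane $\Pi$ spanned by $w$ and $(0,1)$ the form $B$ has determinant $-e^2$, so it is non-degenerate of index one there. We obtain $B$-orthogonal splittings
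\[
E\oplus\R=\Pi\oplus\Pi^{\perp_B},\qquad E=\R w\oplus\Pi^{\perp_B}.
\]
As $B(w,w)=0$, we get $i(q,T)=i_T(q)+1$ and $\nu(q,T)=\nu_T(q)-1$. The first formula of the theorem follows from the table. \qed

\medskip
From now on all orbits are closed. The case $e=0$ of Lemma \ref{lem:jacobi} gives the known identity (cf. \cite{AMP})
\begin{equation}\label{eq:nullity}
\nu(q,T)=\nu^\perp(y)+1 .
\end{equation}

\subsection{The Maslov index}\label{sec:maslov}

Let $\Ma$ denote the Robbin-Salamon index of a pair of Lagrangian paths \cite{RS93}. We choose the sign so that the crossing form of a path is $\omega(v,\dot v)$. Crossings at the endpoints count with weight $\frac12$. For a symplectic path $\Psi$ starting at $\Id$, put $\mu(\Psi):=\Ma(\gr\Psi,\Delta)$, where $\Delta$ is the diagonal.

For a Lagrangian loop $W$, let $m(W)$ be its index relative to a constant path. This integer is even exactly when $W$ is orientable, and $\Ma(W,W')=m(W)-m(W')$ for two loops.

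Consider a symplectic vector bundle over $\R/T\Z$, with a linear symplectic flow $\Phi_t$ covering the translations and a Lagrangian subbundle $W$. A symplectic trivialization turns $\Phi$ into a path $\Psi$ and $W$ into a loop. We set
\[
\mu(\Phi;W):=\mu(\Psi)-m(W).
\]
A change of trivialization adds the same even integer to both terms, so this is well defined. The indices of the introduction are $\CZ(y):=\mu(d\phi;V)$ and $\mu^\perp(y):=\mu(d\phi;\mathcal V)$, the latter taken on $y^*\mathcal Q$.

Call $(\Phi,W)$ \textbf{optical} if
\begin{equation}\label{eq:optical}
\frac{d}{ds}\Big|_{s=0}\omega\bigl(v(t+s),\Phi_sv(t)\bigr)>0
\end{equation}
for every $t$ and every local section $v$ of $W$ with $v(t)\neq0$. In that case choose a unitary trivialization over $[0,T]$ taking $W$ to the vertical subspace. Let $C$ be its transition matrix and $\Psi$ the resulting path. Then $\Psi$ is generated by a quadratic Hamiltonian which is fibrewise strictly convex. Let $j$ be the Morse index of the dual Lagrangian action, with the boundary condition given by $C$. \textbf{Duistermaat's index theorem} \cite{Dui}, in the form of \cite[Section 4]{APS}, states that the nullity is $\dim\ker(\Phi_T-\Id)$ and that
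\begin{equation}\label{eq:dui}
j+\tfrac12\dim\ker(\Phi_T-\Id)=\Ma(\gr\Psi,\gr C).
\end{equation}

The right-hand side equals $\mu(\Phi;W)$. This is clear if $W$ is orientable, since we may then take $C=\Id$. Otherwise we may take $C$ to be the endpoint of the positive half-turn $\Theta(t)$ of one coordinate plane. Correcting the trivialization by $\Theta$ makes it periodic. In the corrected trivialization $m(W)=-1$, and $\mu(\Theta^{-1}\Psi)=\Ma(\gr\Psi,\gr C)-1$.

For $(d\phi,V)$ the left-hand side of \eqref{eq:optical} is $H_{pp}(v,v)$, so this pair is optical, and the index theorem reads
\begin{equation}\label{eq:fixed}
i_T(q)+\tfrac12\nu_T(q)=\CZ(y).
\end{equation}
The magnetic term causes no difficulty here. It has a primitive near the graph of $\pi\circ y$ in $\R/T\Z\times M$. Adding this primitive to $L$ gives an untwisted time-periodic problem with the same second variation. The two flows are conjugate by fibrewise translations, and these preserve $V$.

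\subsection{The proof of Theorem \ref{thm:morse}}

Choose a symplectic trivialization of $y^*TT^*M$ in which $X_H$ is a constant vector $X$. This is possible because the stabilizer of a non-zero vector in $\mathrm{Sp}(2n)$ is connected. The linearized flow becomes a path $\Psi$ fixing $X$. Split $\R^{2n}=E_1\oplus E_2$ symplectically, with $E_1$ a plane containing $X$. Then $E_2\cong X^\omega/\R X$, and $\Psi$ induces a path $\overline\Psi$ on $E_2$. The splitting need not be invariant under $\Psi$.

\begin{lem}\label{lem:reduce}
We have $\mu(\overline\Psi)=\mu(\Psi)-\frac12\chi(y)$.
\end{lem}

\begin{proof}
For $(t,\varphi)\in[0,T]\times[0,\pi/2]$ put
\[
\Gamma(t,\varphi):=\bigl\{(\xi,\Psi(t)\xi+bX):b\cos\varphi=\omega(\xi,X)\sin\varphi\bigr\}.
\]
By the computation in Lemma \ref{lem:line}, this is a continuous family of Lagrangian subspaces. We compute its index relative to $\Delta$ along the four sides of the rectangle. First,
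\[
\Gamma(t,0)=\gr\Psi(t),\qquad\Gamma(t,\pi/2)=(\R X\times\R X)\oplus\gr\overline\Psi(t).
\]
These two sides contribute $\mu(\Psi)$ and $\mu(\overline\Psi)$.

For $t=T$, choose $z\in\Delta\cap K$ projecting to a generator of $R(y)$. Choose $z'\in K$ such that $z$ and $z'$ span a symplectic plane $\Pi$. Then
\[
\Delta=\R z\oplus(\Delta\cap\Pi^\omega),\qquad\Gamma(T,\varphi)=(\Gamma(T,\varphi)\cap\Pi)\oplus K^\omega .
\]
The second summands lie in $\Pi^\omega$ and are constant. The index may therefore be computed in $\Pi\cong(\R^2,de\wedge db)$. There it is the index of the line of angle $\varphi\in[0,\pi/2]$ relative to $R(y)$. This line turns positively. The index is thus $1$ if $0<\tau<\infty$, is $\frac12$ if $\tau\in\{0,\infty\}$, and is $0$ if $\tau<0$. In every case it equals $\frac12(1-\chi(y))$.

For $t=0$ the same argument applies with the line $\R\times\{0\}$, and gives $\frac12$. Homotopy invariance now yields $\mu(\Psi)+\frac12(1-\chi(y))=\frac12+\mu(\overline\Psi)$.
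\end{proof}

\begin{lem}\label{lem:turning}
The number $r(y)$ is finite, and $\mathcal V$ extends smoothly over the turning times. The pair $(d\phi,\mathcal V)$ is optical, and in the above trivialization $m(\mathcal V)=m(V)+r(y)$.
\end{lem}

\begin{proof}
Let $\gamma:=\pi\circ y$. Under the identification $V_{y(t)}=T^*_{\gamma(t)}M$, the space $V\cap T\Sigma$ is the annihilator of $\dot\gamma(t)$. At a turning time $t_0$ the non-zero vector $X$ is vertical, and $\ddot\gamma(t_0)=H_{pp}X\neq0$. So turning times are isolated, and the line field $\R\dot\gamma$ extends smoothly, with value $\R\ddot\gamma(t_0)$ at $t_0$.

Let $V'\subset V$ be the annihilator of the extended line field. It is a smooth subbundle of $y^*T\Sigma$ of rank $n-1$. It never contains $X$, because at a turning time $\langle X,\ddot\gamma\rangle=H_{pp}(X,X)>0$. Hence $V'$ projects isomorphically onto a smooth Lagrangian subbundle $\mathcal V$ of $y^*\mathcal Q$. Inequality \eqref{eq:optical} holds for sections of $V'\subset V$, so it holds for $\mathcal V$.

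The Lagrangian loop $\widehat V:=V'\oplus\R X$ satisfies $m(\widehat V)=m(\mathcal V)$. It remains to show that $\Ma(\widehat V,V)=r(y)$. Both loops contain $V'$, so we may compute in the plane bundle $(V')^\omega/V'$. There the lines $\widehat V/V'$ and $V/V'$ coincide exactly at the turning times. Since $X$ is invariant under the flow, the relative crossing form at such a time, evaluated on $X$, is the left-hand side of \eqref{eq:optical} with $v(t_0)=X$. It equals $H_{pp}(X,X)>0$. Each turning time therefore contributes $1$.
\end{proof}

Theorem \ref{thm:main}, together with \eqref{eq:nullity} and \eqref{eq:fixed}, gives $i(q,T)+\frac12\nu^\perp(y)=\Rab(y)$. By the two lemmas,
\begin{equation}\label{eq:rabperp}
\Rab(y)=\mu(\overline\Psi)-m(V)=\mu(\overline\Psi)-m(\mathcal V)+r(y)=\mu^\perp(y)+r(y).
\end{equation}
Changing the Hamiltonian only reparametrizes the flow on $\mathcal Q$. It changes neither $\mathcal V$ nor the turning points, which are the points where $V\subset T\Sigma$. This proves Theorem \ref{thm:morse}. \qed

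\begin{proof}[Proof of Corollary \ref{cor}]
Applying \eqref{eq:dui} to the optical pair $(d\phi,\mathcal V)$ gives $\mu^\perp(y)-\frac12\nu^\perp(y)\geq0$. This proves (1).

For (2), suppose that the powers of $P$ are bounded. Then $P$ is symplectically conjugate to a sum of $n-1$ plane rotations, of which $\frac12\nu^\perp(y)$ are trivial. Modulo $2$, the index $\mu(\overline\Psi)$ depends only on the conjugacy class of $P$. Hence it is congruent to $n-1-\frac12\nu^\perp(y)$. Since $m(V)\equiv w$ and $\nu^\perp(y)$ is even, \eqref{eq:rabperp} gives $i(q,T)\equiv n-1+w$. Thus $i(q,T)+n+w$ is odd.
\end{proof}

\subsection{The spectral flow}

Let $\mathcal W\hookrightarrow\mathcal H$ be a compact dense inclusion of Hilbert spaces. Let $A(s)$ be a continuous path of self-adjoint operators on $\mathcal H$ with domain $\mathcal W$, with limits $A^\pm$ at the two ends. If $A^\pm$ are invertible, the \textbf{spectral flow} $\SF(A)$ is the net number of eigenvalues passing from negative to positive. For paths parametrized by $\R$ it is the Fredholm index of $\partial_s+A$; see \cite{RS95}.

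In general we define $\SF(A)$ as the mean of $\SF(A+\delta)$ and $\SF(A-\delta)$ for small $\delta>0$. This quantity is additive under concatenation and direct sums, and invariant under homotopies with fixed ends. It vanishes on paths whose kernel has constant dimension. In finite dimensions it is half the increase of the signature.

Conjugation by the weight turns $\partial_s+A$, acting on the weighted spaces, into an unweighted operator with limits $A^\pm\mp\delta$. Its index is therefore
\begin{equation}\label{eq:weight}
\SF(A)-\tfrac12\bigl(\dim\ker A^-+\dim\ker A^+\bigr).
\end{equation}

For $h\in\mathcal H$ define $A_h(\xi,b):=(A\xi+bh,\langle h,\xi\rangle)$. The next lemma replaces \cite[Theorem C.5]{CF}, whose regularity hypothesis fails exactly when $\tau\in\{0,\infty\}$.

\begin{lem}\label{lem:sf}
Let $A$ be a single self-adjoint operator as above. The spectral flow of the path $\rho\mapsto A_{\rho h}$, $\rho\in[0,1]$, is $0$ if $h\notin\mathrm{range}\,A$. It is $-\frac12\sign\langle h,z\rangle$ if $h=Az$.
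\end{lem}

\begin{proof}
Write $h=Az+h_0$ with $h_0\in\ker A$ and $z\perp\ker A$. Put $G_\rho(\xi,b):=(\xi-\rho bz,b)$. In the homotopy $G_{t\rho}^*A_{\rho h}G_{t\rho}$, $t\in[0,1]$, the kernels at $\rho=0$ and $\rho=1$ have constant dimension. So we may compute the spectral flow at $t=1$, where the quadratic form is
\[
\langle A\xi,\xi\rangle+2\rho b\langle h_0,\xi\rangle-\rho^2b^2\langle Az,z\rangle .
\]
This is the sum of a constant form on $(\ker A)^\perp$ and a form on the finite dimensional space $\ker A\oplus\R$. The latter vanishes at $\rho=0$. At $\rho=1$ its signature is $0$ if $h_0\ne0$, and $-\sign\langle Az,z\rangle$ if $h_0=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:rab}}

Write $u=(x,\eta)$, and choose a unitary trivialization of $x^*TT^*M$ which extends to $s=\pm\infty$. As in \cite[Section 2.3]{MP}, the operator $D_u$ becomes $\partial_s+A(s)_{h(s)}$, up to a zeroth order term which tends to zero at both ends and is therefore compact. Here $A(s)=J_0\partial_t+S(s,t)$ with $S$ symmetric, and $h(s)$ represents $-\nabla H$.

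Let $\Psi_\pm$ be the paths representing the linearized flows at $v_\pm$. The formula of Salamon and Zehnder \cite{SZ,RS95} gives
\[
\SF(A)=\mu(\Psi_-)-\mu(\Psi_+)=\CZ(v_-)-\CZ(v_+).
\]
For degenerate ends one applies that formula to $A+\delta$ and to $A-\delta$ and takes the mean. These two shifts change each index $\mu(\Psi_\pm)$ by half the nullity, in opposite directions. The second equality holds because $m(V)$ is the same at both ends.

Now work at either end and drop the sign $\pm$. The equation $A\xi+bh=0$ is the linearization of $\dot x=\eta X_H(x)$, and $\langle h,\xi\rangle=-\int_0^1dH(\xi)\,dt$. Hence
\[
R(v)=\bigl\{(-\langle h,\xi\rangle,b):A\xi+bh=0\bigr\},\qquad\dim\ker A_h=\nu(v).
\]
If $h\notin\mathrm{range}\,A$, then $b=0$ on $R(v)$, so $\tau=0$. If $h=Az$, then $(\langle h,z\rangle,1)\in R(v)$, so $\tau=1/\langle h,z\rangle$. In both cases the spectral flow in Lemma \ref{lem:sf} is $\frac12\chi(v)$.

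Homotopy invariance, applied to the family $A(s)_{\rho h(s)}$, now gives
\[
\SF(A_h)=\SF(A)+\tfrac12\chi(v_+)-\tfrac12\chi(v_-)=\Rab(v_-)-\Rab(v_+).
\]
The theorem follows from \eqref{eq:weight}. The convexity of $H$ was not used. \qed

\subsection{The proof of Theorem \ref{thm:remove}(1)}

Let $f$ be a positive extension of $\lambda(X_H)$ to $T^*M$, and put $G:=(H-k)/f$. On $\Sigma$ we have $\lambda(X_G)=1$, so the flow $\phi^G_t$ preserves $\lambda$. Choose a vector field $Y$ along $\Sigma$ with $\omega(Y,\cdot)=\lambda$ on $T\Sigma$. Then $dG(Y)=1$, and $Y$ is unique modulo $X_G$. Therefore
\[
d\phi_t^G(Y)=Y+a_tX_G
\]
for a smooth additive cocycle $a_t$. By compactness there is $C$ with $|a_t|\le Ct$ for all $t\geq0$.

Put $F:=(e^{\kappa G}-1)/\kappa$. Along $\Sigma$ we have $d\phi^F_t(Y)=Y+(a_t+\kappa t)X_F$. If $\kappa>C$, then every closed orbit has slope $-a_T-\kappa T<0$ with respect to $F$.

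It remains to make $F$ Tonelli. Its fibre Hessian on $\Sigma$ is $G_{pp}+\kappa\,G_p\otimes G_p$, and $G_{pp}=H_{pp}/f$ on $\ker G_p$. So for large $\kappa$ the fibre Hessian of $F$ is positive definite on a set $\{|H-k|\le\delta\}$, where $0<\delta<1$. On this set take a regularized maximum of
\[
\varepsilon(H-k-1),\qquad F,\qquad\varepsilon^{-1}(H-k-\delta/2).
\]
For small $\varepsilon>0$ and a fine enough regularization, the result equals the first function near $\{H=k-\delta\}$, the second near $\Sigma$, and the third near $\{H=k+\delta\}$. Extend it by the first and third functions. We obtain a Tonelli Hamiltonian with zero level $\Sigma$ which equals $F$ near $\Sigma$. \qed

\section{An example}\label{sec:example}

In this section we prove Theorem \ref{thm:remove}(2). We construct a vector field $Z$ with families of closed orbits whose periods cannot all be made constant by a time change. We embed $Z$ in a Hamiltonian system by Ma\~n\'e's construction \cite{Man}. A small potential then turns varying periods into large slopes of either sign. The inequality $k>c$ comes from a closed $1$-form on a covering space with free deck group.

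\subsection{The vector field}

Consider the primitive integer vectors
\[
a_1=(1,0),\quad a_2=(0,1),\quad a_3=(3,2),\quad a_4=(1,3).
\]
They satisfy $2a_1-a_2-a_3+a_4=0$. With $S^1=\R/\Z$, we choose three smooth functions.

\begin{itemize}
\item Let $a:S^1\to\R^2$ run round the closed polygon $a_1a_2a_3a_4$, one side in each quarter of the circle. We use the same time profile on each side, constant near the vertices and strictly monotone in between. Then $\int a=\frac14\sum a_i$, the set $a^{-1}(\mathbb Q^2)$ is dense, and $a\equiv a_i$ on an open arc $I_i$.
\item Let $\rho:S^1\to[-1,1]$ be supported in $\bigcup I_i$, with integrals $2\kappa,-\kappa,-\kappa,\kappa$ over $I_1,\dots,I_4$, for some $\kappa>0$. Then $\int\rho\,a=0$.
\item Let $\varepsilon:S^1\to[0,1]$ be supported in $[0,\frac14]$ and equal to $1/(4N_j)$ near $s_j:=2^{-j}$ for each $j\geq3$. Here $N_j$ is a rapidly growing sequence of integers.
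\end{itemize}

On $\T^2\times S^1\times S^1$ we use coordinates $(\theta,\psi,s)$ with $-\frac12<s\le\frac12$, and define
\[
Z:=a(\psi)\cdot\partial_\theta+\frac{\varepsilon(s)}{1+s\rho(\psi)}\,\partial_\psi .
\]
After a linear change of coordinates on $\T^2$, the set $\T^2\times I_i\times(-\frac12,0)$ takes the form $S^1\times D_i$, where $D_i=S^1\times I_i\times(-\frac12,0)$. On it $Z=\partial_t$ generates the first factor.

Choose small balls $B_i\subset D_i$ in the region $s<-\frac14$, and use them to form the connected sums $D_1\#D_2$ and $D_3\#D_4$. Replace the four sets $S^1\times D_i$ by
\[
S^1\times(D_1\#D_2)\quad\text{and}\quad S^1\times(D_3\#D_4).
\]
The result is a closed $4$-manifold $M$ with a nowhere vanishing vector field, still denoted by $Z$.

\begin{lem}\label{lem:form}
There is a bounded closed $1$-form $\alpha$ on $\widetilde M$ with $\alpha(Z)\geq1$.
\end{lem}

\begin{proof}
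Consider the following three constant forms and their values:
\[
\begin{array}{c|cccc}
&a_1&a_2&a_3&a_4\\ \hline
d\theta_1+2d\theta_2&1&2&7&7\\
2d\theta_1+4d\theta_2&2&4&14&14\\
4d\theta_1+d\theta_2&4&1&14&7
\end{array}
\]
Each of them is at least $1$ on $Z$. Near $S^1\times B_i$, such a form $\alpha_0$ equals $\alpha_0(a_i)\,dt+dg_i$, with $g_i$ independent of $t$. Subtract the differential of a cutoff of $g_i$ which is also independent of $t$. We may then assume that $\alpha_0=\alpha_0(a_i)\,dt$ on $S^1\times B_i$, and the function $\alpha_0(Z)$ is unchanged.

Let $M'$ be the $4$-torus with the core circles of the four tubes $S^1\times B_i$ removed. Take one copy of $M'$ for each element $g$ of the free group on two generators $g_1,g_2$. Glue tube $1$ of copy $g$ to tube $2$ of copy $gg_1$, and tube $3$ of copy $g$ to tube $4$ of copy $gg_2$. This gives a covering of $M$ in which the copies are arranged in a tree.

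The first two columns of the table contain the same set of values, and so do the last two. Working outwards from a root of the tree, we can therefore assign one of the three forms to each copy so that the forms agree on glued tubes. The resulting closed form is bounded, as it has only three local models. We lift it to $\widetilde M$.
\end{proof}

For a closed orbit $\gamma:\R/T\Z\to M$ of $Z$ and $f\in C^1(M)$, put $\mathcal T_f(\gamma):=\int_0^Tf(\gamma)\,dt$. A \textbf{deformation} is a smooth family $\boldsymbol\gamma=(\gamma_r)$ of closed orbits of $Z$, defined for $r$ near $0$. We write
\[
\mathcal T'_f(\boldsymbol\gamma):=\frac d{dr}\Big|_{r=0}\mathcal T_f(\gamma_r).
\]
This is a continuous linear function of $f\in C^1(M)$.

\begin{lem}\label{lem:periods}
There is a compact set $\mathcal C\subset M$ with the following property. For every open set $O\supset\mathcal C$ and every positive $f\in C^1(M)$, there is a deformation $\boldsymbol\gamma$ with $\gamma_0\subset O\setminus\mathcal C$ and $\mathcal T_f'(\boldsymbol\gamma)\neq0$.
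\end{lem}

\begin{proof}
Choose a smooth embedded arc $c_{12}\subset D_1\#D_2$ whose two ends are segments of the form $\{\mathrm{pt}\}\times[-\frac18,0)$, one in $D_1$ and one in $D_2$. Choose $c_{34}$ in the same way, and put
\[
\mathcal C:=\{s=0\}\cup(S^1\times c_{12})\cup(S^1\times c_{34}).
\]
Suppose that the assertion fails for some $O$ and $f$. For $s\geq-\frac18$ let $\bar f(\psi,s):=\int_{\T^2}f\,d\theta$.

\emph{Step 1.} Let $s$ be near $s_j$. Along the flow we have $dt=4N_j(1+s\rho)\,d\psi$. During one revolution of $\psi$, the coordinate $\theta$ advances by
\[
4N_j\int(1+s\rho)\,a\,d\psi=N_j\sum a_i\in\Z^2 .
\]
So all these orbits close after one revolution, and varying $s$ gives deformations. The mean of $\mathcal T_f$ over the initial value of $\theta$ is $4N_j\int\bar f\,(1+s\rho)\,d\psi$. For large $j$ the slice $\{s=s_j\}$ lies in $O\setminus\mathcal C$, so the $s$-derivative of this mean vanishes at $s_j$. Dividing by $4N_j$ and letting $j\to\infty$, we get
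\begin{equation}\label{eq:limit}
\int\bigl(\partial_s\bar f(\psi,0)+\rho(\psi)\bar f(\psi,0)\bigr)\,d\psi=0 .
\end{equation}

\emph{Step 2.} Suppose that $a(\psi)\in\mathbb Q^2$ and that $\psi$ is not one of the four values taken on the end segments. For small $s<0$, the torus $\T^2\times\{(\psi,s)\}$ lies in $O\setminus\mathcal C$. It is filled by closed orbits whose period does not depend on $s$. Varying $s$ and averaging over $\theta$ gives $\partial_s\bar f(\psi,s)=0$. By continuity $\partial_s\bar f(\cdot,0)\equiv0$.

\emph{Step 3.} Regard $\mathcal T_f$ as a $C^1$ function on the orbit space $D_1\#D_2$. Its differential vanishes at the orbits contained in $O\setminus\mathcal C$, and hence, by density, at all orbits contained in $O$. For small $\delta>0$, these include the connected set formed by $c_{12}$ and the collars $\{-\delta<s<0\}$ of $D_1$ and $D_2$. So $\mathcal T_f$ is constant on this set. Consequently $\bar f(\cdot,0)$ equals a single constant $f_{12}>0$ on $I_1\cup I_2$. Likewise it equals a constant $f_{34}$ on $I_3\cup I_4$.

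Now \eqref{eq:limit} becomes
\[
0=\kappa(2f_{12}-f_{12}-f_{34}+f_{34})=\kappa f_{12},
\]
which is a contradiction.
\end{proof}

For $n>4$ we replace $M$ by $M\times\T^{n-4}$, the field $Z$ by $(Z,0)$, and $\mathcal C$ by $\mathcal C\times\{0\}$. Both lemmas remain true.

\subsection{Computing the slope}

Choose a metric $g_0$ on $M$ with $|Z|\equiv1$. For a potential $U$ consider the dual pair
\[
H_U(q,p):=\tfrac12|p|^2+p(Z)+U(q),\qquad L_U(q,v):=\tfrac12|v-Z|^2-U(q),
\]
with the untwisted symplectic form. If $U$ and $dU$ vanish along a closed orbit $\gamma$ of $Z$, then $(\gamma,0)$ is a closed orbit in $H_U^{-1}(0)$.

For a smooth positive function $f$ on $T^*M$, let $f_0$ be its restriction to the zero section. Call $f$ \textbf{$m$-bounded} if $f_0\geq1/m$, $\|f_0\|_{C^2}\le m$, and $|df|\le m$ along the zero section.

\begin{lem}\label{lem:perturb}
For every deformation $\boldsymbol\gamma$ and every $m$ there is $\delta_0>0$ with the following property. Suppose that $U=\frac\delta2\dist(\cdot,\gamma_0)^2$ near $\gamma_0$, where $0<|\delta|<\delta_0$. Let $f$ be $m$-bounded, with $|\mathcal T'_{f_0}(\boldsymbol\gamma)|\geq1$. Then the orbit of $F:=H_U/f$ corresponding to $(\gamma_0,0)$ is strongly non-degenerate, and its correction term is $-\sign\delta$.
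\end{lem}

\begin{proof}
Let $(q,T)$ represent $\gamma_0$. The second variation of the free time action of $L_U$ at energy $0$ is $B_\delta=B_0-\delta G$, where
\[
B_0(\zeta,b)=\frac1T\int_0^1|\nabla_t\zeta-T\nabla_\zeta Z-bZ|^2\,dt,\qquad G(\zeta,b)=T\int_0^1|\zeta^\perp|^2\,dt .
\]
Here $\zeta^\perp$ is the component orthogonal to $Z$. Both forms descend to the quotient $\mathcal E:=(E\oplus\R)/\R(\dot q,0)$.

Let $\mathcal K\subset\mathcal E$ be the kernel of $B_0$. It is finite dimensional and contains the tangent vector $w_0$ of the deformation. If $(\varphi Z,b)$ lies in the kernel of $B_0$, then $\dot\varphi=b$, so $b=0$ and $\varphi$ is constant. Hence $G$ is positive definite on $\mathcal K$.

Let $\mathcal K'$ be the $G$-orthogonal complement of $\mathcal K$. The splitting $\mathcal E=\mathcal K\oplus\mathcal K'$ is orthogonal for both forms. As $B_0$ is non-negative and Fredholm, $B_\delta$ is uniformly coercive on $\mathcal K'$ for small $|\delta|$. On $\mathcal K$ it equals $-\delta G$. Thus $B_\delta$ is non-degenerate on $\mathcal E$ for small $\delta\ne0$, and $\nu^\perp=0$ by \eqref{eq:nullity}. By the implicit function theorem, $F$ has an orbit cylinder through this orbit. Let $T_F(e)$ be its period on the level $F=e$.

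We now compute $T_F'(0)$. The level $F=e$ is the zero level of $H_U-ef$, and on it $X_{H_U-ef}=fX_F$. For small $e$, let $L^e$ be the local Legendre dual of $H_U-ef$ near the orbit. Let $\mathcal S^e$ be its free time action at energy $0$. The momentum $p_e(q,v)$ is determined by $v=p_e^\sharp+Z-e\,\partial_pf$. Therefore
\[
\partial_eL^e=f(q,p_e),\qquad\partial_e^2L^e|_{e=0}=|\partial_pf|^2 .
\]
The cylinder gives a smooth family of critical points $z_e$ of $\mathcal S^e$, and
\[
T_F(e)=(\partial_e\mathcal S^e)(z_e).
\]

Let $\ell$ be the differential of $\partial_e\mathcal S^e|_{e=0}$ at $(q,T)$. By invariance under time shifts it descends to $\mathcal E$. Its norm is bounded in terms of $m$ and $\gamma_0$. Moreover $\ell(w_0)=\mathcal T'_{f_0}(\boldsymbol\gamma)$, because $p_0$ vanishes along orbits of $Z$.

Differentiating $d\mathcal S^e(z_e)=0$ at $e=0$ gives $B_\delta(\dot z,\cdot)=-\ell$. Solving this equation on $\mathcal K$ and $\mathcal K'$ separately, we obtain
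\[
T_F'(0)=\int_0^T|\partial_pf|^2\,dt+\ell(\dot z)=\frac1\delta\,\|\ell|_{\mathcal K}\|_G^2+O(1).
\]
The error is bounded uniformly in $f$ and in small $\delta$. Since $|\ell(w_0)|\geq1$, we have $\|\ell|_{\mathcal K}\|_G^2\geq1/G(w_0)$. So for $\delta_0$ small, $T_F'(0)$ is non-zero and has the sign of $\delta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:remove}(2)}

We construct $U$ inductively, starting from $O_1:=M$. Suppose that an open set $O_m\supset\mathcal C$ is given.

By the Arzel\`a-Ascoli theorem, the restrictions $f_0$ of $m$-bounded functions have compact closure in $C^1(M)$. This closure consists of positive functions. Apply Lemma \ref{lem:periods} to each of them, and rescale the parameter of the deformation so that $|\mathcal T'_{f_0}|>1$. This inequality is an open condition on $f_0$. By compactness there is a \emph{finite} set $Y_m$ of deformations, all with $\gamma_0\subset O_m\setminus\mathcal C$, such that
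\begin{equation}\label{eq:finite}
\max_{\boldsymbol\gamma\in Y_m}|\mathcal T'_{f_0}(\boldsymbol\gamma)|\geq1\quad\text{for every $m$-bounded }f .
\end{equation}
Choose a smooth function $U_m$, with compact support in $O_m\setminus\mathcal C$, which equals $\frac12\dist(\cdot,\gamma_0)^2$ near $\gamma_0$ for each $\boldsymbol\gamma\in Y_m$. Set $O_{m+1}:=O_m\setminus\supp U_m$. The supports of the functions $U_m$ are then pairwise disjoint.

Let $\alpha$ be the form of Lemma \ref{lem:form}, and fix $\varkappa$ with $0<\varkappa<1/\sup|\alpha|^2$. Choose $\delta_m$ of sign $(-1)^m$, so small that Lemma \ref{lem:perturb} applies to $m$ and every $\boldsymbol\gamma\in Y_m$, and that $\|\delta_mU_m\|_{C^m}\le2^{-m-2}\varkappa$. Then
\[
U:=\sum_{m\geq1}\delta_mU_m
\]
is smooth, and $|U|\le\varkappa/4$.

Let $F$ be any defining Hamiltonian of $H_U^{-1}(0)$. Up to an additive constant, it equals $H_U/f$ near this hypersurface, for some smooth positive function $f$ on $T^*M$. The function $f$ is $m$-bounded for all large $m$. For each such $m$, \eqref{eq:finite} and Lemma \ref{lem:perturb} give a strongly non-degenerate orbit of $F$ with $\chi=(-1)^{m+1}$. It lies over $\supp U_m$, so these orbits are geometrically distinct.

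It remains to put the system in the stated form. The translation $p\mapsto p+Z^\flat$ carries $dp\wedge dq$ to the twisted form with $\sigma=-dZ^\flat$. It carries $H_U^{-1}(0)$ to $\{|p|_{g_0}^2=1-2U\}$. This is the level $\frac12$ of $H=\frac12|p|_g^2$ for the metric $g:=(1-2U)g_0$. The form $\vartheta:=\varkappa\alpha-Z^\flat$ is a primitive of the lift of $\sigma$, and
\[
|\vartheta|_{g_0}^2=1-2\varkappa\,\alpha(Z)+\varkappa^2|\alpha|^2\le1-\varkappa .
\]
Therefore
\[
c\le\frac12\cdot\frac{1-\varkappa}{1-\varkappa/2}<\frac12=k .
\]
This completes the proof. \qed

\end{document}
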